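# Multiserial self-injective algebras and Brauer configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schroll proved that symmetric special biserial algebras are Brauer graph algebras, and Green and Schroll extended this to symmetric special multiserial algebras. We remove the hypothesis "special". Over an algebraically closed field, we classify up to isomorphism the basic symmetric algebras whose radical is a sum of uniserial modules. In characteristic different from 2 they are exactly the Brauer configuration algebras. In characteristic 2 socle deformations occur, and we decide which of them are Brauer configuration algebras. This answers a question of Green and Schroll. We also treat self-injective algebras and trivial extensions.

## 1. Introduction

Algebras are finite-dimensional, connected and of the form $kQ/I$ with $I$ admissible. Over an algebraically closed field, every connected algebra is Morita equivalent to one of these. Paths are composed from left to right, and $J$ is the radical.

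An algebra is *multiserial* if $J$, both as a right and as a left module, is a sum of uniserial submodules whose pairwise intersections are simple or zero. It is *special multiserial* if it has a presentation in which, for every arrow $\alpha$, at most one arrow $\beta$ satisfies $\alpha\beta\ne0$ and at most one arrow $\gamma$ satisfies $\gamma\alpha\neq0$. It is *almost gentle* if it has such a presentation with $I$ generated by paths of length two.

### Previous results

Over an algebraically closed field, the following results are known.

* Symmetric special biserial algebras are exactly the Brauer graph algebras (Schroll [S, Theorem 1.1], extending Roggenkamp [R]).
* Symmetric special multiserial algebras are exactly the Brauer configuration algebras. They include all symmetric algebras with $J^3=0$ (Green–Schroll [GS2, Theorems B and C]).
* In the biserial case, the hypothesis "special" has already been dealt with. Antipov and Zvonareva [AZ] described the symmetric stably biserial algebras by Brauer graphs with deformed loops, and removed the deformations in characteristic $\neq2$. Bocian and Skowroński [BS] classified all weakly symmetric biserial algebras.
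* The trivial extension $T(B)=B\ltimes \operatorname{Hom}_k(B,k)$ is special multiserial if and only if $B$ is almost gentle. "If" is due to Green–Schroll [GS4, Corollary 4.4], over any field. "Only if" is due to Chen–Xing [CX].

In the introduction of [GS1], Green and Schroll ask **which symmetric multiserial algebras are Morita equivalent to Brauer configuration algebras**. They also ask for a converse to their theorem that, over such an algebra, the hearts $\operatorname{rad}P/\operatorname{soc}P$ of the indecomposable projectives are direct sums of uniserial modules. To our knowledge these questions have remained open. Theorems A and B answer them. We claim no novelty for the biserial case of Theorem A.

### New results

A **datum** $D=(Q,\sigma,\ell,\delta)$ consists of:

* a finite connected quiver $Q$ with at least one arrow;
* a permutation $\sigma$ of the arrows with $s(\sigma\alpha)=t(\alpha)$;
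* integers $\ell(\alpha)\geq2$, constant on $\sigma$-orbits, with $\sigma^{\ell(\alpha)}\alpha=\alpha$ (we call $\alpha$ *short* if $\ell(\alpha)=2$ and *long* otherwise);
* scalars $\delta_\alpha\in k$, which are zero unless $\alpha$ is a long loop with $\sigma\alpha\ne\alpha$.

Put $p_\alpha(n)=\alpha\,\sigma(\alpha)\cdots\sigma^{n-1}(\alpha)$ and $C_\alpha=p_\alpha(\ell(\alpha))$. Let $\Lambda(D)$ be $kQ$ modulo the relations

$$
\begin{aligned}
&C_\alpha=C_\beta &&\text{if } s(\alpha)=s(\beta), &\qquad& C_\alpha\beta=\beta C_\alpha=0&&\text{for all }\alpha,\beta,\\
&\alpha\beta=0&&\text{if }\beta\notin\{\alpha,\sigma\alpha\}, &&\alpha^2=\delta_\alpha C_\alpha&&\text{if }\sigma\alpha\ne\alpha .
\end{aligned}
$$

The algebras with $\delta=0$ are exactly the Brauer configuration algebras with $J^2\neq0$, presented as "algebras defined by cycles" [GS3]. Among them, the Brauer graph algebras are those with at most two arrows starting at each vertex.

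Call a vertex *marked* if it carries a short loop fixed by $\sigma$. Call $D$ **reduced** if:

* at each marked vertex, all short loops are fixed by $\sigma$ and $\delta$ vanishes on all loops;
* when $\operatorname{char}k\neq2$, all short loops are fixed by $\sigma$ and $\delta=0$.

**Theorem A.** *Let $k$ be algebraically closed.*

1. *A symmetric algebra $A$ with $J^2\ne0$ is multiserial if and only if $J$ is a sum of uniserial right ideals, if and only if $A\cong\Lambda(D)$ for a reduced datum $D$. Every $\Lambda(D)$ is symmetric and multiserial.*
2. *Let $D,D'$ be reduced. Then $\Lambda(D)\cong\Lambda(D')$ if and only if there are a quiver isomorphism $Q\to Q'$, $\alpha\mapsto\alpha'$, carrying $(\sigma,\ell)$ to $(\sigma',\ell')$, and scalars $c_\alpha,d\in k^\times$, such that for all long $\alpha$*
$$\prod_{n=0}^{\ell(\alpha)-1}c_{\sigma^n\alpha}=d,\qquad d\,\delta'_{\alpha'}=c_\alpha^2\,\delta_\alpha. \tag{1}$$
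3. *For reduced $D$, the algebra $\Lambda(D)$ is a Brauer configuration algebra if and only if $\delta=0$.*

*In particular, if $\operatorname{char}k\ne2$, a symmetric algebra with $J^2\neq 0$ is a Brauer configuration algebra if and only if its radical is a sum of uniserial right ideals.*

The only symmetric algebras with $J^2=0$ are $k$ and $k[x]/(x^2)$.

**Theorem B.** *Let $k$ be any field and $A$ a self-injective algebra with $J^2\neq0$. The following are equivalent.*

1. *$J$ is a sum of uniserial right ideals.*
2. *$A$ is multiserial.*
3. *$J/\operatorname{soc}A$ is a direct sum of uniserial right modules.*
4. *$A/\operatorname{soc}A$ has a special multiserial presentation whose relations are paths.*

**Theorem C.** *Let $k$ be algebraically closed and $A$ self-injective with $J^2\ne0$.*

1. *If $\operatorname{char}k\neq2$, $A$ is multiserial, and some Nakayama automorphism of $A$ is diagonalisable, then $A$ is special multiserial.*
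2. *If $\operatorname{char}k=0$, then $A$ is special multiserial if and only if it is multiserial and has a diagonalisable Nakayama automorphism.*

**Theorem D.** *Over any field, an algebra $B$ is almost gentle if and only if the radical of $T(B)$ is a sum of uniserial right ideals.*

Theorem D strengthens [CX], where $T(B)$ is assumed to have a special multiserial presentation.

The main tool is in Section 3. Self-injectivity makes the endomorphism ring of $J/\operatorname{soc}A$ act on that module from both sides, and its idempotents then single out a good set of arrows.

## 2. Preliminaries

Let $A$ be self-injective with $J^2\neq0$. Fix a complete set of primitive orthogonal idempotents $e_i$ and let $S$ be their span. An element is *uniform* if it lies in some $e_iAe_j$.

Since $A$ is basic, it has a Frobenius form $\lambda$. Its Nakayama automorphism $\nu$ is defined by $\lambda(xy)=\lambda(y\nu(x))$. If $A$ is symmetric, we take $\nu=\mathrm{id}$. For a $\nu$-stable subspace $Y$, the left and right orthogonals with respect to $\lambda(xy)$ agree. We denote them by $Y^\perp$; this space is again $\nu$-stable. Put

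$$Z_n=(J^n)^\perp=\{x: xJ^n=0\}=\{x:J^nx=0\}.$$

Thus $Z_1=\operatorname{soc}A$ and $JZ_2+Z_2J\subseteq Z_1$. The *height* of $x$ is the least $n$ with $x\in Z_n$.

The spaces $e_iZ_1$ and $Z_1e_i$ are the one-dimensional socles of $e_iA$ and $Ae_i$. As $\ker\lambda$ contains no nonzero right ideal,

$$x\in e_iZ_1\ \text{ and }\ \lambda(x)=0\quad\Longrightarrow\quad x=0. \tag{2}$$

We have $Z_2\subseteq J$, and hence, taking orthogonals, $Z_1\subseteq J^2$. Indeed, otherwise the ideal $Z_2$ contains some $e_i$. Any nonzero $x\in e_iJe_j$ then spans $Z_1e_j$ and lies outside $J^2$. So $J^2e_j=0$, that is, $e_j\in Z_2$. The same conclusion holds if $e_jJe_i\neq0$. By connectedness $J^2=0$, a contradiction.

## 3. Structure modulo the socle

In this section $k$ is arbitrary. Put

$$H=J/Z_1,\qquad K=J/Z_2,\qquad N=J/(J^2+Z_2).$$

On either side, the module $H$ has radical $J^2/Z_1$ and socle $Z_2/Z_1$.

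### 3.1. Splitting the heart

**Lemma 3.1.** *Let $M$ be a module of finite length that is a sum of uniserial submodules and embeds in a direct sum of uniserial modules. Then $M$ is a direct sum of uniserial modules.*

*Proof.* Let $n>0$ be the Loewy length of $M$. Some uniserial submodule $U$ has length $n$. Some map $g$ from $M$ to a uniserial module is nonzero on $\operatorname{soc}U$, and so is injective on $U$. The uniserial module $g(M)$ has length at most $n$. Hence $g(M)=g(U)$ and $M=U\oplus\ker g$. Since $\ker g$ is both a submodule and a quotient of $M$, induction applies to it. ∎

**Corollary 3.2.** *If $J$ is a sum of uniserial right ideals, then $H_A$ is a direct sum of uniserial modules.*

*Proof.* The space $J$ is spanned over $k$ by elements $w_1,\dots,w_m$ with each $w_rA$ uniserial. The map $J\to\bigoplus_r w_rA$, $y\mapsto(w_ry)_r$, has kernel $Z_1$. So Lemma 3.1 applies to $H$. ∎

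### 3.2. Adapted arrows

An **adapted system** is a set of uniform elements of $J$, called arrows, that gives a basis of $J/J^2$. It is divided into *long* and *short* arrows and carries a permutation $\sigma$ of the long arrows. We require that:

* the short arrows lie in $Z_2$;
* the long arrows give a basis of $N$;
* $\alpha\beta\in Z_1$ whenever $\alpha,\beta$ are long and $\beta\neq\sigma\alpha$.

This notion is left-right symmetric. For long $\alpha$, let $\ell(\alpha)\geq3$ be its height, and define $p_\alpha(n)$ and $C_\alpha$ as in the introduction.

**Lemma 3.3.** *Suppose that $A$ has an adapted system.*

1. *Every nonzero path of length at least 3 is some $p_\alpha(n)$ with $\alpha$ long.*
2. *For long $\alpha$, the path $C_\alpha$ spans $e_{s(\alpha)}Z_1$, and $\ell(\sigma\alpha)=\ell(\alpha)$.*
3. *The short arrows and the $p_\alpha(n)$ with $\alpha$ long and $1\le n<\ell(\alpha)$ give a basis of $H$. All other nontrivial paths lie in $Z_1$.*
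4. *Conditions 2 and 4 of Theorem B hold.*

*Proof.* Any other path of length at least 3 has a subpath of length two in $Z_1$, and so vanishes. This proves 1.

It follows that $\alpha J^n$, for $n\ge2$, is spanned by the $p_\alpha(m)$ with $m>n$. Hence $p_\alpha(n)\neq0$ exactly when $n\le\ell(\alpha)$, and then $p_\alpha(n)$ has height $\ell(\alpha)-n+1$. In particular $C_\alpha$ spans $e_{s(\alpha)}Z_1$.

The path $q=p_{\sigma\alpha}(\ell(\alpha)-1)$ is not in $Z_1$, because $\alpha q\ne0$. So $\ell(\sigma\alpha)\geq\ell(\alpha)$. Going around the orbit gives equality, which proves 2.

The paths listed in 3 span $H$, and all other nontrivial paths lie in $Z_1$. Suppose that a linear combination of the listed paths lies in $Z_1\subseteq J^2$. The coefficients of the arrows vanish. Multiply on the left by a long arrow $\gamma$. Only the terms $\gamma p_{\sigma\gamma}(n)=p_\gamma(n+1)$ with $2\leq n<\ell(\gamma)$ survive. These are nonzero and have distinct heights, so their coefficients vanish too. This proves 3, and with it condition 4 of Theorem B.

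For long $\alpha$, the module $\alpha A$ has basis $p_\alpha(1),\dots,p_\alpha(\ell(\alpha))$ and is uniserial. For short $\alpha$, the module $\alpha A=k\alpha\oplus e_{s(\alpha)}Z_1$ is uniserial. By 3, $H$ is the direct sum of the images $\overline{\alpha A}$ of these modules. So their pairwise intersections are simple or zero. The same holds on the left, and $A$ is multiserial. ∎

### 3.3. Constructing adapted arrows

Let $E=\operatorname{End}(H_A)$, acting on the left. Elements of $A$ give elements of $E$ by left multiplication. Multiplication in $A$ induces a map $H\times H\to A$, written $x\cdot y$.

Let $x\in H$ and $\varphi\in E$. The map $J\to A$, $y\mapsto x\cdot\varphi(\bar y)$, is right $A$-linear. By self-injectivity it is left multiplication by an element of $A$, unique modulo $Z_1$. This element annihilates $Z_1$, so it lies in $J$. Write $x\varphi$ for its class in $H$. It is characterised by

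$$(x\varphi)\cdot y=x\cdot(\varphi y)\qquad\text{for all }y\in H. \tag{3}$$

By uniqueness, this is a right action of $E$ on $H$. It commutes with the left action of $A$ and extends the right action of $A$. Consequently both actions of $E$ preserve $J^2/Z_1$ and $Z_2/Z_1$.

For $\varphi,\psi\in E$ and $y\in J$, we have in $H$

$$((\varphi x)\psi)\,y=\overline{(\varphi x)\cdot(\psi\bar y)}=\varphi\big(\overline{x\cdot\psi\bar y}\big)=\varphi((x\psi)y)=(\varphi(x\psi))\,y .$$

So $(\varphi x)\psi-\varphi(x\psi)\in Z_2/Z_1$. Therefore **$K$ and $N$ are $E$-$E$-bimodules**. By (3), the multiplication $K\times K\to A/Z_1$ is $E$-balanced.

A **frame** is a family $(f_a)_{a\in\mathcal L}$ of orthogonal idempotents of $E$ such that:

* $f_a\in e_{s(a)}Ee_{s(a)}$ for some vertex $s(a)$;
* each $f_aH$ is uniserial of length at least two;
* $f_0=1-\sum_a f_a$ has semisimple image.

If $H_A$ is a direct sum of uniserial modules, then decomposing each $e_iH$ into indecomposables gives a frame, by Krull–Schmidt.

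**Proposition 3.4.** *Given a frame, there is a unique permutation $\sigma$ of $\mathcal L$ with $f_aNf_{\sigma a}\neq0$ for all $a$. The spaces*

$$X_a=\{x\in e_{s(a)}Je_{s(\sigma a)}:\ x+Z_2\in f_aKf_{\sigma a}\}$$

*are not contained in $J^2+Z_2$. Any choice of elements $\alpha_a\in X_a\setminus(J^2+Z_2)$ forms the long arrows of an adapted system with permutation $\sigma$.*

*Proof.* Since $N=H/(\operatorname{rad}H+\operatorname{soc}H)$, we have $N=\bigoplus_{a\in\mathcal L}f_aN$, and each $f_aN$ is a one-dimensional right $E$-module.

By (3), $(Hf_0)\cdot H=H\cdot f_0H\subseteq Z_1$. So $Hf_0\subseteq\operatorname{soc}H$ and $Nf_0=0$. Hence exactly one $f_b$ with $b\in\mathcal L$ acts nontrivially on $f_aN$. Put $\sigma a=b$.

Suppose that $b\in\mathcal L$ is not in the image of $\sigma$. Then $Nf_b=0$, so the left module $M=Hf_b$ lies in $JH+\operatorname{soc}H$. Applying $f_b$ on the right gives $M\subseteq JM+\operatorname{soc}H$. Thus $JM\subseteq J^2M$, so $JM=0$ and $M\subseteq Z_2/Z_1$. Now $H\cdot f_bH=M\cdot H\subseteq Z_1$, so $f_bH$ is semisimple. This contradiction shows that $\sigma$ is a permutation.

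The space $X_a$ maps onto $f_aKf_{\sigma a}$, hence onto the line $f_aN$. So the $\alpha_a$ exist and give a basis of $N$. For $b\neq\sigma a$, balancedness gives in $A/Z_1$

$$\alpha_a\alpha_b=(\alpha_af_{\sigma a})(f_b\alpha_b)=\alpha_a(f_{\sigma a}f_b\alpha_b)=0 .$$

Finally, complete the $\alpha_a$ to a basis of $J/J^2$ with uniform elements of $Z_2$. ∎

**Proof of Theorem B.** Corollary 3.2 gives 1⇒3. Proposition 3.4 and Lemma 3.3 give 3⇒2 and 3⇒4. The implication 2⇒1 is trivial.

Assume 4. Lift the idempotents and arrows of the presentation to $A$, keeping the arrows uniform. For an arrow $\alpha$ starting at $i$, the module $\alpha A$ has simple socle $e_iZ_1$, and the quotient by this socle is uniserial. Hence $\alpha A$ is uniserial. These modules sum to $J$, since $Z_1\subseteq J^2$. ∎

## 4. Correcting products in the socle

The next lemma separates the short arrows from the long ones and lets us modify products of long arrows. Corrections of this kind are used for stably biserial algebras in [AZ].

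**Lemma 4.1.** *Suppose that $\nu$ permutes the $e_i$ and preserves the span $V$ of the long arrows of an adapted system. Put*
$$W=(S+V+J^2)^\perp\subseteq Z_2,\qquad P=J^2\cap Z_2 .$$

1. *$W$ is a $\nu$-stable $S$-subbimodule, $J=V\oplus W\oplus J^2$, and the form $\lambda(xy)$ is nondegenerate on $W$.*
2. *Given scalars $\varepsilon_{\alpha\beta}$ for all long $\alpha,\beta$, there are $y_\alpha\in e_{s(\alpha)}Pe_{t(\alpha)}$ with $\lambda(y_\alpha\beta)=\varepsilon_{\alpha\beta}\lambda(\alpha\beta)$.*
3. *The elements $\tilde\alpha=\alpha+y_\alpha$, together with any uniform basis of $W$, form an adapted system with the same $\sigma$. Moreover $\tilde\alpha W=W\tilde\alpha=0$ and*
$$\lambda(\tilde\alpha\tilde\beta)=\lambda(\alpha\beta)+\lambda(y_\alpha\beta)+\lambda(y_\beta\nu(\alpha)). \tag{4}$$
4. *If $\operatorname{char}k\ne2$, one can arrange that $\tilde\alpha\tilde\beta=0$ whenever $\beta\neq\sigma\alpha$.*

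*Proof.* 1. The space $S+V+J^2$ is a $\nu$-stable $S$-subbimodule. Since $\nu$ permutes the $e_i$, so is $W$.

Let $w\in W\cap(S+V+J^2)$. As $w\in Z_2\subseteq J$ and $V\cap(J^2+Z_2)=0$, we get $w\in J^2=Z_2^\perp$. Thus $w$ is orthogonal to $S+V+J^2+Z_2=A$, and $w=0$. By dimensions $A=(S+V+J^2)\oplus W=W^\perp\oplus W$, which proves 1.

2. We have $P^\perp=J^2+Z_2$, so every linear form on $V$ is $\lambda(y\,\cdot)$ for some $y\in P$. Choose $y$ giving the required values for $\alpha$, and put $y_\alpha=e_{s(\alpha)}ye_{t(\alpha)}$. Then
$$\lambda(y_\alpha\beta)=\lambda\big(y\,e_{t(\alpha)}\beta\,\nu(e_{s(\alpha)})\big).$$
The element $e_{t(\alpha)}\beta\,\nu(e_{s(\alpha)})$ is $\beta$ or $0$. In the second case $\lambda(\alpha\beta)=0$ as well. So $y_\alpha$ gives the required values.

3. Adding elements of $Z_2$ to arrows changes their products only by elements of $Z_1$. So the new system is adapted. Since $PZ_2=Z_2P=0$, we get (4) and $PW=WP=0$. For uniform $w\in W$, the products $\alpha w$ and $w\alpha$ vanish by (2).

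4. Take every $\varepsilon_{\alpha\beta}=-\frac12$. Since $\nu(\alpha)\in V$,
$$\lambda(y_\beta\nu(\alpha))=-\tfrac12\lambda(\beta\nu(\alpha))=-\tfrac12\lambda(\alpha\beta).$$
So the right side of (4) is zero. Apply (2). ∎

## 5. Proof of Theorem A

In this section $k$ is algebraically closed. We use the classical fact that a nondegenerate symmetric bilinear form over $k$ has an orthonormal basis unless it is alternating. A nonzero alternating one occurs only in characteristic 2, and it has a symplectic basis.

### 5.1. The algebras $\Lambda(D)$

The relations show that $\Lambda(D)$ is spanned by the $e_i$, the $p_\alpha(n)$ with $1\le n<\ell(\alpha)$, and the elements $\omega_i=C_\alpha$ with $s(\alpha)=i$.

To see that these form a basis, take the vector space with these symbols as a basis. Read $p_\alpha(n)$ as $\omega_{s(\alpha)}$ for $n=\ell(\alpha)$ and as $0$ for larger $n$. Let the $e_i$ act as usual, and set
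$$p_\alpha(n)\,p_{\sigma^n\alpha}(m)=p_\alpha(n+m),\qquad \alpha\,\alpha=\delta_\alpha\omega_{s(\alpha)}\ \text{ if }\sigma\alpha\neq\alpha .$$
All other products of non-idempotent basis elements are zero.

With either bracketing, a product of three basis paths is their concatenation if this is some $p_\alpha(n)$, and is zero otherwise. So the multiplication is associative. The resulting algebra satisfies the defining relations and is generated by vertices and arrows. It is therefore $\Lambda(D)$.

Define $\lambda(\omega_i)=1$, and $\lambda=0$ on the other basis elements. The form $\lambda(xy)$ pairs $e_i$ with $\omega_i$, and $p_\alpha(n)$ with its complement $p_{\sigma^n\alpha}(\ell(\alpha)-n)$. Its only other nonzero values on basis elements are $\lambda(\alpha\alpha)=\delta_\alpha$ for certain long arrows. So it is symmetric.

Suppose that $x$ lies in the kernel of this form. The complement of a long arrow is not an arrow, so pairing with these complements shows that no long arrow occurs in $x$. The $\delta_\alpha$ then play no role, and $x=0$. Thus $\Lambda(D)$ is symmetric, with socle spanned by the $\omega_i$.

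Its arrows form an adapted system. Indeed, the short arrows lie in $Z_2$. If a combination $\sum c_\alpha\alpha$ of long arrows lies in $J^2+Z_2$, then multiplying by $\sigma\alpha$ gives $c_\alpha p_\alpha(2)\in J^3+Z_1$, so $c_\alpha=0$. By Lemma 3.3, $\Lambda(D)$ is multiserial.

### 5.2. Existence of a reduced datum

Let $A$ be symmetric, with $J$ a sum of uniserial right ideals. By Section 3 it has an adapted system.

*Step 1: products of long arrows.* If $\operatorname{char}k\neq2$, apply part 4 of Lemma 4.1.

Suppose that $\operatorname{char}k=2$. Then $x\mapsto\lambda(x^2)$ is additive, as in the theory of Külshammer ideals. Call a vertex $i$ *odd* if $\lambda(z^2)\neq0$ for some $z\in e_iZ_2e_i$. At each odd vertex, add a multiple of such a $z$ to every long loop $\alpha$ so as to make $\lambda(\alpha^2)=0$. This is possible because
$$\lambda((\alpha+cz)^2)=\lambda(\alpha^2)+c^2\lambda(z^2),$$
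and the system remains adapted.

Next, order the long arrows and apply Lemma 4.1 with $\varepsilon_{\alpha\beta}=1$ for $\alpha>\beta$ and $\varepsilon_{\alpha\beta}=0$ otherwise. By (4), $\lambda(\tilde\alpha\tilde\beta)=0$ for $\alpha\neq\beta$, and $\lambda(\tilde\alpha^2)=\lambda(\alpha^2)$.

Drop the tildes. In every characteristic, (2) now gives:

* $\alpha\beta=0$ for long $\alpha,\beta$ with $\beta\notin\{\alpha,\sigma\alpha\}$;
* $\alpha^2\in Z_1$ for long $\alpha\neq\sigma\alpha$, and this square is zero if $\operatorname{char}k\ne2$ or $s(\alpha)$ is odd;
* the long arrows annihilate $W$ on both sides.

*Step 2: short arrows.* Choose $\omega_i\in e_iZ_1$ with $\lambda(\omega_i)=1$. The form pairs $e_iWe_j$ perfectly with $e_jWe_i$.

For $i\ne j$, choose dual bases and let $\sigma$ interchange dual elements. In $e_iWe_i$, choose an orthonormal basis if there is one, and let $\sigma$ fix its elements. Otherwise choose a symplectic basis, and let $\sigma$ interchange partners. Put $\ell=2$ on all these arrows.

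By (2), a short arrow $\gamma$ satisfies $\gamma\,\sigma(\gamma)=\omega_{s(\gamma)}$, and $\gamma\beta=0$ for all other arrows $\beta$.

*Step 3: normalisation.* For long $\alpha$, write $C_\alpha=\alpha q$. Then $\lambda(q\alpha)=\lambda(C_\alpha)\neq0$. By Lemma 3.3, the path $q\alpha$ is $C_{\sigma\alpha}$. Hence $\sigma^{\ell(\alpha)}\alpha=\alpha$, and $\lambda(C_\alpha)$ is constant on each orbit.

Rescale the arrows of each orbit so that $C_\alpha=\omega_{s(\alpha)}$. For long loops with $\sigma\alpha\ne\alpha$, define $\delta_\alpha$ by $\alpha^2=\delta_\alpha C_\alpha$.

We have obtained a datum $D$. It is reduced, because in characteristic 2 every marked vertex is odd. There is a surjection $\Lambda(D)\to A$, and by Lemma 3.3 it sends the basis of 5.1 to a basis. Together with 5.1 and Theorem B, this proves part 1.

### 5.3. Uniqueness

**Lemma 5.1.** *Let $A$ have an adapted system. Let $x\in e_iJe_j\setminus(J^2+Z_2)$, and suppose that $xA$ is uniserial. Then*
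$$x=v\alpha u+z$$
*for a long arrow $\alpha\colon i\to j$, units $v\in e_iAe_i$ and $u\in e_jAe_j$, and some $z\in e_iZ_2e_j$.*

*Proof.* Write $x\equiv\sum c_\alpha\alpha$ modulo $J^2+Z_2$, summing over long arrows. Then $x\,\sigma(\alpha)\equiv c_\alpha p_\alpha(2)$ modulo $J^3+Z_1$. By Lemma 3.3, the $p_\alpha(2)$ are independent modulo $J^3+Z_1$. Since $\dim xJ/xJ^2\le1$, exactly one $c_\alpha$ is nonzero, and for this $\alpha$ we have $xJ=x\,\sigma(\alpha)A$.

The path $p_\alpha(2)$ generates the radical $J\sigma(\alpha)$ of the uniserial left module $A\sigma(\alpha)$. So $x\,\sigma(\alpha)=v\,p_\alpha(2)$ for some $v\in e_iAe_i$. This $v$ is a unit, because $x\,\sigma(\alpha)\notin J^3$. Hence $v^{-1}xJ\subseteq\alpha A$.

In the decomposition $H=\bigoplus_\beta\overline{\beta A}$, the components of $v^{-1}x$ with $\beta\neq\alpha$ are therefore annihilated by $J$. Thus $v^{-1}x\in\alpha A+Z_2$. Multiplying by $e_i$ and $e_j$ gives the stated expression. Finally $u$ is a unit, because $x\notin J^2+Z_2$. ∎

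*Proof of part 2.* Suppose that (1) holds. Put $c_\gamma=\sqrt d$ for all short arrows $\gamma$. Then $\alpha'\mapsto c_\alpha\alpha$ respects the relations and defines an isomorphism.

Conversely, identify $\Lambda(D')$ with $A=\Lambda(D)$. After an inner automorphism, the two sets of vertex idempotents agree. Let $\lambda,\lambda'$ be the forms of 5.1. They differ by a central unit, which is a scalar modulo $J$ because $A$ is connected. So there is $d\in k^\times$ with $\omega_i'=d\,\omega_i$ for all $i$.

*Long arrows.* Both sets of long arrows give bases of $N$. Lemma 5.1 therefore gives a bijection $\alpha\mapsto\alpha'$ between them, preserving endpoints, with
$$\alpha'=v\alpha u+z\equiv c_\alpha\alpha\pmod{J^2+Z_2},\qquad c_\alpha\in k^\times .$$
It preserves heights, and so carries $\ell$ to $\ell'$. It carries $\sigma$ to $\sigma'$, since $\alpha'\beta'\equiv c_\alpha c_\beta\,\alpha\beta$ modulo $J^3+Z_1$.

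Write $C_\alpha=\alpha_1\cdots\alpha_\ell$, where $\ell\geq3$. A product of three elements of $J$, one of which lies in $Z_2$, is zero. Also $\alpha_1'J^\ell=0$. So in the product $\alpha_1'\cdots\alpha_\ell'$ we may replace $\alpha_n'$ by $c_{\alpha_n}\alpha_n$ for every $n\geq2$. Since $J^\ell\alpha_\ell=0$, we may then do the same for $n=1$. This gives $d=\prod_n c_{\alpha_n}$, the first equation in (1).

*Short arrows.* In characteristic 2, the marked vertices of $D$ are exactly the odd vertices of $A$. Indeed, $e_iZ_2e_i$ is spanned by the short loops at $i$ and by $e_i(J^2\cap Z_2)e_i$, whose elements have square zero. Oddness is the same for $\lambda$ and $\lambda'$, by (2). So $D$ and $D'$ have the same marked vertices.

In every characteristic, $D$ and $D'$ have the same number of short arrows from $i$ to $j$, namely $\dim e_i\big((J^2+Z_2)/J^2\big)e_j$. For $i\neq j$, the permutations pair these with the short arrows from $j$ to $i$. On the short loops at $i$, reducedness forces the two permutations to be both trivial or both fixed-point-free involutions. So the bijection extends to a quiver isomorphism carrying $(\sigma,\ell)$ to $(\sigma',\ell')$.

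*The parameters.* By reducedness, the second equation in (1) needs proof only in characteristic 2, for a long loop $\alpha\neq\sigma\alpha$ at an unmarked vertex $i$.

Write $\alpha'=v\alpha u+z$ and put $w=uv$, so that $w\equiv c_\alpha e_i$ modulo $J$. Since $\alpha'^2\in Z_1$ and $z\in Z_2$, we have $\alpha w\alpha\in Z_1$. Also $\alpha^2\in Z_1$, and $\lambda(z^2)=0$ because $i$ is not odd. Therefore
$$d\,\delta'_{\alpha'}=\lambda(\alpha'^2)=\lambda\big((v\alpha u)^2\big)=\lambda(\alpha w\alpha w)=c_\alpha\lambda(\alpha w\alpha)=c_\alpha\lambda(\alpha^2w)=c_\alpha^2\delta_\alpha .\qquad∎$$

*Proof of part 3.* A datum with $\delta=0$ can be made reduced by a linear change of the short loops at each vertex, as in Step 2. This keeps $\delta=0$. By part 2, the vanishing of $\delta$ is an isomorphism invariant among reduced data. ∎

**Example 5.2.** In characteristic $\neq2$, Theorem A shows that there are only finitely many symmetric multiserial algebras of each dimension. In characteristic 2, take one vertex and four loops $x_1,x_2,y_1,y_2$, with
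$$\sigma=(x_1\,x_2)(y_1\,y_2),\qquad\ell=4,\qquad\delta=(1,1,1,\mu),\quad\mu\in k^\times .$$
By (1), the ratio $\delta_{y_1}\delta_{y_2}/(\delta_{x_1}\delta_{x_2})$ is an invariant up to inversion. This gives infinitely many symmetric multiserial algebras of dimension 14, none of which is a Brauer configuration algebra.

## 6. Proof of Theorem C

Again $k$ is algebraically closed. We need a variant of the classical results of Mostow and Taft on invariant Wedderburn factors.

**Lemma 6.1.** *Let $\theta$ be a diagonalisable automorphism of an arbitrary finite-dimensional $k$-algebra $R$. Every set of nonzero orthogonal idempotents of $R/\operatorname{rad}R$ permuted by $\theta$ lifts to a set of orthogonal idempotents permuted by $\theta$.*

*Proof.* The map $R^\theta\to(R/\operatorname{rad}R)^\theta$ is onto and has nilpotent kernel. So the orbit sums lift to orthogonal fixed idempotents. Passing to corner algebras, we may assume that there is a single orbit $(\bar f_j)_{j\in\mathbb Z/r}$, with sum $1$ and $\theta\bar f_j=\bar f_{j+1}$.

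Since this cyclic permutation is diagonalisable, $r$ is invertible in $k$. Let $\zeta$ be a primitive $r$-th root of unity, and lift $\sum_j\zeta^j\bar f_j$ to an element $x$ with $\theta x=\zeta^{-1}x$. Then $x^r=1+n$ with $n$ nilpotent and fixed.

Multiplying $x$ by $(1+n)^{-1/r}$, which is a polynomial in $n$, we obtain $x^r=1$. The spectral idempotents of $x$ are the required lifts. ∎

**Proof of part 1.** Let $\nu$ be diagonalisable. By Lemma 6.1, choose the $e_i$ so that $\nu(e_i)=e_{\pi i}$ for a permutation $\pi$.

*Long arrows.* The automorphism $\nu$ acts diagonalisably on $E$ by conjugation. This is compatible with the left action of $E$ on $H$ and, by (3), with the right action.

Take any adapted system. The nonsimple indecomposable summands of $H$ are the modules $U=\overline{\alpha A}$ with $\alpha$ long. They are pairwise nonisomorphic, since $\sigma\alpha$ is the only arrow acting nontrivially on $U/UJ^2$.

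Let $i$ have $\pi$-orbit of length $r$, and put $E_i=\operatorname{End}(e_iH)$. The nonsimple summands of $e_iH$ have multiplicity one, so they correspond to central idempotents of $E_i/\operatorname{rad}E_i$. The automorphism $\nu^r$ permutes these idempotents. Lift them by Lemma 6.1 and transport the lifts by $\nu$ to the other vertices of the orbit. Doing this for every orbit gives a frame permuted by $\nu$.

Then $\nu$ permutes the spaces $X_a$ of Proposition 3.4. In each orbit of indices, of length $m$ say, choose one index $a$ and an eigenvector of $\nu^m$ in $X_a\setminus(J^2+Z_2)$. Use its translates for the other indices of the orbit. The resulting long arrows span a $\nu$-stable space.

By Lemma 4.1, we can now arrange that the long arrows annihilate $W$ and satisfy $\alpha\beta=0$ for $\beta\neq\sigma\alpha$.

*Short arrows.* By (2), it remains to find a uniform basis of $W$ in which $b(x,y)=\lambda(xy)$ has a monomial matrix, meaning one nonzero entry in each row and column.

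Put $W_{(i,j)}=e_iWe_j$ and $\tau(i,j)=(j,\pi i)$. Then $b(W_\xi,W_\eta)=0$ unless $\eta=\tau\xi$, and $\nu W_\xi=W_{\tau^2\xi}$.

Let $\xi$ have $\tau$-orbit of length $r$. Given a basis $B_0$ of $W_\xi$, define bases $B_n$ of $W_{\tau^n\xi}$ by requiring that $b(B_n,B_{n+1})$ be the identity matrix. From $b(x,y)=b(y,\nu x)$ we get $B_{n+2}=\nu B_n$. It suffices to make $B_r$ equal to $B_0$ up to order and scalars, for then $b$ is monomial on $B_0\cup\dots\cup B_{r-1}$.

If $r$ is even, take for $B_0$ an eigenbasis of $\nu^{r/2}$.

If $r=2m+1$, then $B_r=\nu^mB_1$ is dual to $B_0$ for the nondegenerate form $g(x,y)=b(x,\nu^{-m}y)$ on $W_\xi$. So we need a basis in which $g$ is monomial. We have $g(x,y)=g(y,\nu^rx)$. Hence $g$ pairs the $\mu$-eigenspace of $\nu^r$ only with the $\mu^{-1}$-eigenspace. It is symmetric on the $1$-eigenspace and alternating on the $(-1)$-eigenspace. Choose an orthogonal basis for $\mu=1$, a symplectic basis for $\mu=-1$, and dual bases for the remaining pairs $\{\mu,\mu^{-1}\}$. ∎

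**Proof of part 2.** One direction is part 1. Conversely, let $A$ be special multiserial. The right ideals generated by the arrows are uniserial, so $A$ is multiserial by Theorem B.

No arrow lies in $Z_1$. So every arrow $\alpha$ has exactly one successor $\sigma\alpha$ with $\alpha\,\sigma(\alpha)\ne0$, and $\sigma$ is a permutation. Each arrow begins exactly one nonzero path in $Z_1$ and ends exactly one. The nontrivial paths outside $Z_1$ are independent modulo $Z_1$: multiply a relation on the left by each arrow and compare heights, as in Lemma 3.3.

We may therefore define $\lambda$ to be zero on all paths outside $Z_1$ and nonzero on each $e_iZ_1$. It is a Frobenius form, since the $e_iZ_1$ are all the minimal right ideals. Its Nakayama automorphism satisfies $\nu(e_i)=e_j$, where $e_iZ_1=Z_1e_j$.

Let $\alpha q$ be the nonzero path in $Z_1$ beginning with $\alpha$. Then $q\in Z_2\setminus Z_1$, so $0\neq q\beta\in Z_1$ for some arrow $\beta$. For a path $p$, each of $\lambda(\alpha p)$ and $\lambda(p\beta)$ is nonzero exactly when $p=q$. Hence $\nu(\alpha)\in k\beta$.

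So some positive power of $\nu$ fixes the vertices and rescales the arrows, and is therefore diagonalisable. In characteristic zero, this implies that $\nu$ is diagonalisable. ∎

**Example 6.2.** In characteristic zero, the algebra $k\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy)$ is self-injective and multiserial, with $J^3=0$. Every Nakayama automorphism acts on $J/J^2$ by $x\mapsto-x$, $y\mapsto-2x-y$. So the algebra is not special multiserial, and the condition on $\nu$ cannot be dropped.

## 7. Proof of Theorem D

If $B$ is almost gentle, then $T(B)$ is special multiserial [GS4, Corollary 4.4]. Its radical is the sum of the uniserial right ideals generated by the arrows.

For the converse we may assume $B\ne k$. Then $A=T(B)$ is symmetric with $J^2\ne0$. We look for homogeneous arrows, an idea also used in [CX].

Grade $A$ with $B$ in degree 0 and $\operatorname{Hom}_k(B,k)$ in degree 1, and take the $e_i$ in $B$. The ideals $J^n$ and $Z_n$ are graded. Since $\operatorname{Hom}_k(B,k)$ is a faithful $B$-module contained in $J$, we have $Z_1\cap B=0$.

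A finite-dimensional graded module that is indecomposable as a graded module is indecomposable [GG, Theorem 3.2]. By Corollary 3.2 and Krull–Schmidt, each $e_iH$ is therefore a direct sum of graded uniserial modules. So there is a frame consisting of maps of degree zero.

By the uniqueness in (3), these idempotents also preserve degrees when they act on the right. Hence the spaces $X_a$ are graded. Proposition 3.4 gives an adapted system whose long arrows are homogeneous, and the short arrows can be chosen homogeneous because $Z_2$ is graded.

Let $Q^0$ be the subquiver formed by all vertices and the arrows of degree zero. Let $I^0$ be generated by its paths of length two other than the $p_\alpha(2)$ with $\alpha$ long. These generators map into $Z_1\cap B=0$, so there is a surjection $kQ^0/I^0\to B$.

The nontrivial paths of $Q^0$ outside $I^0$ are short arrows or paths $p_\alpha(n)$ with $\alpha$ long. In the latter case $n<\ell(\alpha)$, since $C_\alpha$ has degree one. By Lemma 3.3, these paths and the $e_i$ are linearly independent in $A$. Hence $B\cong kQ^0/I^0$, which is almost gentle. ∎

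## References

[AZ] M. Antipov, A. Zvonareva, *On stably biserial algebras and the Auslander–Reiten conjecture for special biserial algebras*, arXiv:1711.05021.

[BS] R. Bocian, A. Skowroński, *Weakly symmetric biserial algebras*, Colloq. Math. 164 (2021), 77–89.

[CX] P. Chen, B. Xing, *A characterisation of almost gentle algebras*, arXiv:2611.20135.

[GG] R. Gordon, E. L. Green, *Graded Artin algebras*, J. Algebra 76 (1982), 111–137.

[GS1] E. L. Green, S. Schroll, *Brauer configuration algebras: A generalization of Brauer graph algebras*, arXiv:1508.03617.

[GS2] E. L. Green, S. Schroll, *Multiserial and special multiserial algebras and their representations*, arXiv:1509.00215.

[GS3] E. L. Green, S. Schroll, *Special multiserial algebras are quotients of symmetric special multiserial algebras*, arXiv:1601.00550.

[GS4] E. L. Green, S. Schroll, *Almost gentle algebras and their trivial extensions*, arXiv:1603.03587.

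[R] K. W. Roggenkamp, *Biserial algebras and graphs*, in: Algebras and Modules II, CMS Conf. Proc. 24, 1998.

[S] S. Schroll, *Trivial extensions of gentle algebras and Brauer graph algebras*, arXiv:1405.6419.
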